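\documentclass[12pt,reqno]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the $p^{\text{th}}$ variation of signed Takagi--Landsberg functions:\\ a proof by pairing increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mishura and Schied that every signed Takagi--Landsberg function with Hurst parameter $H\in(0,1)$ has linear $(1/H)^{\text{th}}$ variation along the dyadic partitions, with a slope given by an absolute moment of an infinite Bernoulli convolution. The proof is one induction, in which neighboring increments are combined in pairs. It treats all times and all choices of signs at once and yields a uniform rate of convergence. We also determine the maximum and the maximizers of the Takagi--Landsberg function in a few lines.
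\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of the main result of Mishura and Schied~\cite[Theorem 2.1]{MS}. That result computes the $p^{\text{th}}$ variation of the signed Takagi--Landsberg functions along the dyadic partitions. It thereby supplies explicit integrators for the pathwise It\^o calculus of F\"ollmer~\cite{Follmer} and its higher-order extension by Cont and Perkowski~\cite{CP}. The case $H=\frac12$ is due to Schied~\cite{Schied}.

The proof in~\cite{MS} begins at time $t=1$. It shows by permuting the columns of a sign matrix that each sign pattern occurs in exactly one increment, and then passes to the limit by dominated convergence. Dyadic times are reached through self-similarity and Minkowski's inequality, general times through a sandwich argument, and the exponents $p\ne1/H$ through two further estimates. Schied and Zhang~\cite{SZ} replace the matrix with random digits. Their proof covers general Lipschitz base functions, without individual signs, and keeps the later steps. Han and Schied~\cite{HS} represent the sums at $t=1$ as moments of a martingale. Extensions to more general coefficients were obtained by Han, Schied, and Zhang~\cite{HSZ} and by Das, Kim, and Lim~\cite{DKL}; the latter reuse the enumeration of sign patterns from~\cite{MS}. Das and Schied~\cite{DS} recover the limit at $t=1$ in their study of other partitions. Closest to this note is the work of Cont and Das~\cite[Section 6.2]{CD}. They combine a signed-tree argument with the Lipschitz continuity of $|z|^q$ on bounded intervals to control power sums over dyadic blocks, uniformly in the signs.

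Here we do not determine the distribution of the increments, either on $[0,1]$ or on dyadic blocks. After rescaling, an increment $a$ splits into $\lambda a+1$ and $\lambda a-1$, where $\lambda=2^{H-1}$, and the sign only decides which of the two comes first. A sum over the first $N$ increments is therefore, up to at most one term, a sum over the first $\lfloor N/2\rfloor$ increments of the preceding partition. The number of terms is halved, while the Lipschitz constant of the summand grows only by the factor $2^H<2$. Since $N$ is arbitrary, no separate argument is needed for $t<1$. Thus one induction replaces the enumeration of signs, dominated convergence, the scaling and Minkowski step, and the sandwich argument.

The ingredients are classical. The splitting rule is the midpoint formula for Faber--Schauder series. The effect of averaging over contractions on Lipschitz constants underlies Hutchinson's construction of self-similar measures~\cite{Hutchinson}, and splitting initial segments along binary digits is familiar from discrepancy estimates for the van der Corput sequence~\cite{KN}. Our contribution is to combine them in an induction over all initial segments.

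Section~\ref{results} states the results on the $p^{\text{th}}$ variation and on the maximum. Section~\ref{proofs} contains the proofs, which use no result from the papers cited above. The results of~\cite{MS} on oscillation and moduli of continuity are not considered.

\section{Main results}\label{results}

Fix $H\in(0,1)$. Let $e_{0,0}(t):=(\min\{t,1-t\})^+$ and $e_{m,k}(t):=2^{-m/2}e_{0,0}(2^mt-k)$ be the Faber--Schauder functions. The class $\mathfrak X^H$ of \emph{signed Takagi--Landsberg functions} consists of all
\begin{equation}\label{x}
x=\sum_{m=0}^\infty2^{m(\frac12-H)}\sum_{k=0}^{2^m-1}\theta_{m,k}e_{m,k},\qquad\theta_{m,k}\in\{-1,+1\}.
\end{equation}
The $m^{\text{th}}$ term has supremum norm $2^{-mH-1}$, so the series converges uniformly on $[0,1]$. Taking all signs equal to $+1$ gives the \emph{Takagi--Landsberg function} $x^H$.

\subsection{The $p^{\text{th}}$ variation of functions in $\mathfrak X^H$}

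Let $\mathbb T_n:=\{k2^{-n}\,|\,k=0,\dots,2^n\}$. For $s\in\mathbb T_n$, we write $s':=\min\{s+2^{-n},1\}$, and we put
$$V_n^{(p)}(t):=\sum_{s\in\mathbb T_n,\,s\le t}|x(s')-x(s)|^p,\qquad t\in[0,1].$$
If these sums converge pointwise to a continuous function of $t$, the limit is called the \emph{continuous $p^{\text{th}}$ variation} of $x$ along $(\mathbb T_n)$. Next, let $Y_0,Y_1,\dots$ be independent and uniformly distributed on $\{-1,+1\}$, and define
$$\lambda:=2^{H-1}\in(\tfrac12,1)\qquad\text{and}\qquad Z_H:=\sum_{m=0}^\infty\lambda^mY_m.$$
The following is~\cite[Theorem 2.1]{MS}, in its corrected arXiv version, together with an error bound.

\begin{theorem}\label{main}
For all $x\in\mathfrak X^H$, $p>0$, and $t\in(0,1]$,
\begin{equation}\label{limit}
\lim_{n\uparrow\infty}V_n^{(p)}(t)=\begin{cases}0&\text{if $p>1/H$,}\\
+\infty&\text{if $p<1/H$,}\\
t\cdot2^{1-1/H}\,\mathbb E[|Z_H|^p]&\text{if $p=1/H$.}\end{cases}
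\end{equation}
For $p=1/H$, there is a constant $C$, depending only on $H$, such that
\begin{equation}\label{rate}
\big|V_n^{(p)}(t)-t\cdot2^{1-1/H}\,\mathbb E[|Z_H|^p]\big|\le C\,2^{-n(1-H)}\qquad\text{for all $n\ge0$ and $t\in[0,1]$.}
\end{equation}
In particular, $x$ has continuous and linear $(1/H)^{\text{th}}$ variation along $(\mathbb T_n)$.
\end{theorem}

The same proof gives the statement on signed sums in~\cite[Corollary 2.4]{MS}.

\begin{corollary}\label{odd}
If $p=1/H$ is an odd integer, then $\sum_{s\in\mathbb T_n,\,s\le t}(x(s')-x(s))^p\to0$ as $n\uparrow\infty$, uniformly in $t\in[0,1]$ and $x\in\mathfrak X^H$.
\end{corollary}

\subsection{The maximum of the Takagi--Landsberg function}

The next result, \cite[Theorem 2.5]{MS}, is independent of Theorem~\ref{main}. It was proved in~\cite{MS} by locating the maximizers of all truncations of $x^H$; see Han and Schied~\cite{HSroots} for a general theory of such extrema.

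\begin{theorem}\label{max}
The maximum of $x^H$ on $[0,1]$ is $\frac1{3(1-2^{-H})}$, and the set of maximizers is $\{\frac13,\frac23\}$.
\end{theorem}

Our proof borrows the grouping of two consecutive terms from the standard proof of Kahane's theorem for $H=1$; see~\cite[Theorem 3.1]{AK}. Functional equations also appear in the study of extrema of the related power Takagi functions by Galkin, Galkina, and Tronov~\cite{GGT}. We include the argument for its brevity and claim no priority for it.

\section{Proofs}\label{proofs}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{odd}}

Fix $x$ as in \eqref{x} and consider its rescaled increments
$$a_{n,k}:=\lambda^{-1}2^{nH}\big(x((k+1)2^{-n})-x(k2^{-n})\big),\qquad n\ge0,\quad0\le k<2^n.$$
Let $u=k2^{-n}$, $v=(k+1)2^{-n}$, and $w=(u+v)/2$. The terms of \eqref{x} with $m<n$ are affine on $[u,v]$, and those with $m>n$ vanish at $u$, $v$, and $w$. The term with $m=n$ vanishes at $u$ and $v$ and equals $\theta_{n,k}2^{-nH-1}$ at $w$. Hence $x(w)=\frac12(x(u)+x(v))+\theta_{n,k}2^{-nH-1}$. Multiplying $x(w)-x(u)$ and $x(v)-x(w)$ by $\lambda^{-1}2^{(n+1)H}=2^{nH+1}$ gives
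\begin{equation}\label{split}
a_{n+1,2k}=\lambda a_{n,k}+\theta_{n,k}\qquad\text{and}\qquad a_{n+1,2k+1}=\lambda a_{n,k}-\theta_{n,k}.
\end{equation}
Let $c:=1/(1-\lambda)$. The interval $[-c,c]$ contains $a_{0,0}=0$ and is mapped into itself by $a\mapsto\lambda a\pm1$, so it contains all $a_{n,k}$. It also contains $Z_H$. Splitting off $Y_0$ in the definition of $Z_H$ shows that, for continuous $f:[-c,c]\to\mathbb R$,
\begin{equation}\label{invariance}
\mathbb E[f(\lambda Z_H+1)+f(\lambda Z_H-1)]=2\,\mathbb E[f(Z_H)].
\end{equation}

\begin{lemma}\label{pairing}
If $f:[-c,c]\to\mathbb R$ is $L$-Lipschitz and $\mathbb E[f(Z_H)]=0$, then
$$\bigg|\sum_{k=0}^{N-1}f(a_{n,k})\bigg|\le2cL\big(1+2^H+\cdots+2^{nH}\big)\qquad\text{for all $n\ge0$ and $0\le N\le2^n$.}$$
\end{lemma}

\begin{proof}
We use induction on $n$, for all $f$, $L$, and $N$ at once. Each term satisfies $|f(a)|=|\mathbb E[f(a)-f(Z_H)]|\le2cL$, which settles the case $n=0$. For the step from $n$ to $n+1$, let
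$$g(a):=f(\lambda a+1)+f(\lambda a-1).$$
Then $g$ is Lipschitz with constant $2\lambda L=2^HL$, and $\mathbb E[g(Z_H)]=0$ by \eqref{invariance}. By \eqref{split}, we have $f(a_{n+1,2k})+f(a_{n+1,2k+1})=g(a_{n,k})$, whatever the sign $\theta_{n,k}$. Pairing the first $N\le2^{n+1}$ terms in this way leaves at most one term over. The induction hypothesis for $g$ thus yields
$$\bigg|\sum_{k=0}^{N-1}f(a_{n+1,k})\bigg|\le2cL+\bigg|\sum_{k=0}^{\lfloor N/2\rfloor-1}g(a_{n,k})\bigg|\le2cL+2cL\big(2^H+\cdots+2^{(n+1)H}\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t\in[0,1]$ and $N:=\min\{\lfloor2^nt\rfloor+1,2^n\}$, so that $|N-2^nt|\le1$. For $p\ge1$, the function $f(a):=|a|^p-\mathbb E[|Z_H|^p]$ is Lipschitz on $[-c,c]$. Lemma~\ref{pairing} therefore gives $\sum_{k<N}|a_{n,k}|^p=N\,\mathbb E[|Z_H|^p]+O(2^{nH})$, and so
\begin{equation}\label{asymptotics}
V_n^{(p)}(t)=\lambda^p2^{-npH}\sum_{k=0}^{N-1}|a_{n,k}|^p=\lambda^p\,2^{n(1-pH)}\Big(t\cdot\mathbb E[|Z_H|^p]+O\big(2^{-n(1-H)}\big)\Big),
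\end{equation}
with implied constants that depend only on $H$ and $p$. Here $0<\mathbb E[|Z_H|^p]<\infty$, because $Z_H$ is bounded and changes by $2$ when $Y_0$ is flipped. Since $\lambda^{1/H}=2^{1-1/H}$, formula \eqref{asymptotics} proves \eqref{rate} and, for $p\ge1$, all three cases of \eqref{limit}. For $p<1$ and $t>0$, the subadditivity of $r\mapsto r^p$ gives $V_n^{(p)}(t)\ge(V_n^{(1)}(t))^p$, which tends to infinity because $1<1/H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{odd}]
With $N$ as above, the sum equals $\lambda^p2^{-n}\sum_{k<N}a_{n,k}^p$. Since $Z_H$ is symmetric, Lemma~\ref{pairing} applies to $f(a)=a^p$ and shows that this is $O(2^{-n(1-H)})$.
\end{proof}

\begin{remark}
The order $2^{nH}$ in Lemma~\ref{pairing} cannot be lowered for general Lipschitz functions. For $f(a)=a$, $n\ge1$, and $N=2^{n-1}$, the sum telescopes to $\lambda^{-1}2^{nH}x(\frac12)=\theta_{0,0}2^{(n-1)H}$. We do not claim that the rate in \eqref{rate} is optimal.
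\end{remark}

\subsection{Proof of Theorem~\ref{max}}

\begin{proof}
Let $\alpha:=2^{-H}\in(\frac12,1)$, and let $\varphi(t)$ be the distance from $t$ to $\mathbb Z$. Then $x^H(t)=\sum_{m\ge0}\alpha^m\varphi(2^mt)$, and this formula extends $x^H$ periodically to $\mathbb R$. Since $\varphi(2^m/3)=\frac13$ for all $m\ge0$, we have $x^H(\frac13)=x^H(\frac23)=\frac1{3(1-\alpha)}$. The maximum $M$ of $x^H$ thus satisfies $(1-\alpha)M\ge\frac13$.

Let $t\in[0,1]$ be any maximizer. From $M=\varphi(t)+\alpha x^H(2t)\le\varphi(t)+\alpha M$, we get $\varphi(t)\ge\frac13$, and in turn $\varphi(2t)=1-2\varphi(t)$. From $M=\varphi(t)+\alpha\varphi(2t)+\alpha^2x^H(4t)$, we then get
$$\frac{1+\alpha}3\le(1-\alpha^2)M\le\varphi(t)+\alpha\varphi(2t)=\frac{1+\alpha}3-(2\alpha-1)\Big(\varphi(t)-\frac13\Big).$$
As $2\alpha>1$, this forces $\varphi(t)=\frac13$. Hence $t\in\{\frac13,\frac23\}$ and $M=\frac1{3(1-\alpha)}$.
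\end{proof}

\end{document}
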